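\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\M{\mathcal M}
\def\A{\mathcal A}
\def\d{\,{\rm d}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[A fully nonlocal problem with absorption]{Large-time behavior for the space-time fractional heat equation with absorption in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the large-time behavior of solutions with integrable data to $\partial_t^\alpha u+(-\Delta)^\beta u+|u|^{p-1}u=0$ in $\R^N$, where the time derivative is Caputo's, for all $\alpha\in(0,1)$, $\beta\in(0,1]$, $p>1$ and $N\ge1$. The critical exponent is $p_f=1+2\beta/N$, as for $\alpha=1$, but memory changes the answer in each of the three regimes.

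If $p>p_f$, all the absorbed mass is eventually recovered. If $p=p_f$, a positive amount of mass survives, and the profile is a nonlinear self-similar solution, with no logarithmic correction. If $p<p_f$, solutions concentrate on a scale smaller than the diffusive one. On that scale they approach a solution of the stationary equation with a point source, whose strength remembers the initial mass. We identify the sharp power decay of the data under which this last convergence holds in $L^1$. We also characterize the finite measures that are admissible as data.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Aim}

This paper is about the \emph{absorption} problem
\begin{equation}\label{eq:problem}
\partial_t^\alpha u+(-\Delta)^\beta u+|u|^{p-1}u=0\quad\text{in }\R^N\times(0,\infty),\qquad u(\cdot,0)=u_0,
\end{equation}
with $\alpha\in(0,1)$, $\beta\in(0,1]$, $p>1$ and $N\ge1$. We write $L=(-\Delta)^\beta$ and $f(u)=|u|^{p-1}u$. The Caputo derivative is
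\[
\partial_t^\alpha u=D^\alpha u-k(t)u_0,\qquad D^\alpha u=\partial_t\int_0^tk(t-s)u(\cdot,s)\d s,\qquad k(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)}.
\]
Thus, the initial datum acts at all times as a source, of intensity $k(t)$.

Let $u_0$ be an integrable function or a finite signed measure. A \emph{solution} of~\eqref{eq:problem} is a function $u$ such that $u$ and $f(u)$ are integrable on $\R^N\times(0,T)$ for every $T>0$ and, almost everywhere,
\begin{equation}\label{eq:duhamel}
u(\cdot,t)=Z(\cdot,t)*u_0-\int_0^tY(\cdot,t-s)*f(u(\cdot,s))\d s .
\end{equation}
Here $Z$ and $Y$ are the kernels of the linear equation, described in Section~\ref{sect:kernels}.

For $\alpha=\beta=1$, the outcome of the competition between diffusion and absorption is a classical trichotomy, recalled in Paragraph~\ref{subsect:precedents}. Its proofs rely on the semigroup property and on the universal bound $|u|\le Ct^{-1/(p-1)}$. Neither is available when there is memory. Our goal is to find what replaces the trichotomy for $\alpha\in(0,1)$, a question which, as far as we know, was open even for $\beta=1$.

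\subsection{Main results}

The relevant exponents are
\[
p_f=1+\frac{2\beta}N,\qquad p_c=\frac N{(N-2\beta)_+}\in(p_f,\infty],\qquad a=\frac{2\beta}{p-1}.
\]
Observe that $p<p_f$ is equivalent to $a>N$, and $p<p_c$ to $ap>N$.

In Section~\ref{sect:basic} we show that every $u_0\in L^1(\R^N)$ gives rise to a unique solution, which is global. A finite measure gives rise to a solution if and only if it does not charge sets of zero Bessel capacity $C_{2\beta,p'}$, a condition that does not involve $\alpha$. In particular, Dirac masses are admissible exactly when $p<p_c$.

The rest of the paper deals with the limit $t\to\infty$ for data $u_0\in L^1(\R^N)$, which may change sign. Let $M=\int u_0$. In Section~\ref{sect:above} we prove the following, in all $L^q$ norms with $q\in[1,p_c)$.
\begin{itemize}
\item If $p>p_f$, then $u$ behaves like $MZ$. The coefficient is the \emph{initial} mass, and $\int u(x,t)\d x\to M$.
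\item If $p=p_f$, then $u$ behaves like the solution of~\eqref{eq:problem} with datum $M\delta$, which is self-similar. When $M>0$, the mass tends to a limit in $(0,M)$.
\end{itemize}

Section~\ref{sect:below} is devoted to the range $p<p_f$, where neither $Z$ nor a solution that is self-similar on the diffusive scale gives the leading behavior. We prove that $u(\cdot,t)$ behaves like the solution $W_c$ of the \emph{stationary} problem
\begin{equation}\label{eq:stationary}
(-\Delta)^\beta W+|W|^{p-1}W=c\,\delta\quad\text{in }\R^N,
\end{equation}
with $c=Mk(t)$. This function lives on the scale
\begin{equation}\label{eq:ell}
\ell(t)=t^{\frac{\alpha}{ap-N}},
\end{equation}
which is much smaller than the diffusive scale $t^{\alpha/(2\beta)}$. The convergence holds in $L^q$, $q\in(p,p_c)$, for every integrable datum. It holds for all $q\in[1,p_c)$ if
\begin{equation}\label{eq:tail}
\int_{|x|>r}|u_0|=o(r^{-\sigma_*})\quad\text{as }r\to\infty,\qquad\text{where }\frac1{\sigma_*}=\frac1{N(p-1)}+\frac1{a-N},
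\end{equation}
and in this case we obtain the exact decay of the mass. Condition~\eqref{eq:tail} is sharp: the result is false with $O$ in place of $o$.

\subsection{Precedents}\label{subsect:precedents}

Let $\alpha=\beta=1$ and $u_0\ge0$. If $p>p_f$, solutions approach a multiple of the heat kernel whose mass is strictly smaller than $M$. If $p=p_f$, the mass tends to zero, logarithmically for rapidly decaying data; see Gmira and V\'eron~\cite{GV}. If $p<p_f$, such data are attracted by the very singular solution of Brezis, Peletier and Terman~\cite{BPT}, which lives on the diffusive scale and does not depend on $M$; see Kamin and Peletier~\cite{KP} and Escobedo and Kavian~\cite{EK}. Dirac masses are admissible if and only if $p<p_f$~\cite{BF}, and general measures are governed by the capacity $C_{2/p,p'}$~\cite{BP2}. For $\alpha=1$ and $\beta<1$, the mass tends to zero exactly when $p\le p_f$~\cite{FK}, and measure data are studied in~\cite{CVW}.

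With memory, the linear equation is well understood~\cite{KSVZ,KSZ,CQW1,CQW2}. Decay rates for nonlinear problems in bounded domains were obtained in~\cite{VZ,DVV}, and self-similar solutions of the time-fractional porous medium equation in~\cite{GPV}. The closest nonlinear convergence result that we know is due to Kametaka~\cite{Ka}. For $\partial_t^\alpha u=\Delta u^m$ in a bounded domain, he shows that $t^{\alpha/m}u$ tends to the solution of $-\Delta S^m=u_0/\Gamma(1-\alpha)$. In that setting there is no change of spatial scale and no critical exponent.

When the nonlinearity in~\eqref{eq:problem} is a source, $p_f$ is the Fujita exponent, and small solutions are global also for $p=p_f$. This is due to Zhang and Sun~\cite{ZS} for $\beta=1$, and to Cort\'azar, Quir\'os and Wolanski~\cite{CQW3} for $\beta\in(0,1]$. The survival of mass at $p=p_f$ is the counterpart of this fact. A similar borderline persistence is known for branching systems with long-living particles~\cite{FVW}.

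Equation~\eqref{eq:stationary} has been studied in~\cite{BB} for $\beta=1$ and in~\cite{CV,CY} for $\beta<1$. For $N=3$, $\beta=1$ and $p=3/2$, it is the Thomas--Fermi equation of a neutral atom.

Several of our tools are borrowed. The convexity inequality behind Lemma~\ref{lem:kato} is standard for fractional derivatives; see~\cite{VZ,KSVZ}. The capacity argument follows Baras and Pierre~\cite{BP1}. Weights with tail $|x|^{-N-2\beta}$ are used in~\cite{BV}. Applying Jensen's inequality to a weighted average goes back to Kaplan~\cite{Kap}, and is done for the present operator, in order to prove blow-up, in~\cite[Section~6]{CQW3}.

\subsection{Some open problems}

\subsubsection{The outer region}
For $p<p_f$ we describe the scale $|x|\sim\ell(t)$, which carries the $L^q$ norms. We do not describe the diffusive scale. When $\beta=1$ we expect a very singular solution to appear there.

\subsubsection{Slowly decaying data and large values of $q$}
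We do not identify the $L^1$ profile when $p<p_f$ and~\eqref{eq:tail} fails. Nor do we consider $q\ge p_c$, a range in which, already for the linear equation with $N>2\beta$, compact sets play a leading role~\cite{CQW1,CQW2}.

\subsection{Notations}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^N)$, $\|\mu\|$ for the total variation of a measure, $p'=p/(p-1)$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $u(t)=u(\cdot,t)$. Note that $ap=a+2\beta=2\beta p'$. Functions of time are extended by zero to $t<0$. Convolution in space alone, or in time alone, is denoted by $*$, and convolution in both by $\star$.

The space $X$ consists of the functions that are integrable on every strip $\R^N\times(0,T)$. The space $\M\supset X$ consists of the signed measures $\nu=\nu_t({\rm d}x)\d t$ such that $\int_0^T\|\nu_t\|\d t<\infty$ for all $T$. Convergence in either space means convergence in total variation on every strip.

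\section{Estimates for the kernels}\label{sect:kernels}

\subsection{Subordination}

Let $P_r$ be the heat kernel of $L$ at time $r$. It is a probability density, and $\|P_r\|_q=Cr^{-\frac N{2\beta}(1-\frac1q)}$. Let $\Phi$ be the Wright function of order $\alpha$. This is a bounded, continuous and rapidly decaying probability density on $[0,\infty)$, with $\Phi(0)=k(1)$, which represents the Mittag-Leffler functions as
\[
E_\alpha(-z)=\int_0^\infty e^{-z\theta}\Phi(\theta)\d\theta,\qquad E_{\alpha,\alpha}(-z)=\alpha\int_0^\infty\theta e^{-z\theta}\Phi(\theta)\d\theta;
\]
see~\cite{Ma}. The first formula gives
\begin{equation}\label{eq:ML}
0<zE_\alpha(-z)\le C\quad\text{for }z>0,\qquad\lim_{z\to\infty}zE_\alpha(-z)=k(1).
\end{equation}

For $\lambda\ge0$, the fundamental solution of $D^\alpha+\lambda$ is $y_\lambda(t)=t^{\alpha-1}E_{\alpha,\alpha}(-\lambda t^\alpha)>0$, whose Laplace transform is $1/(z^\alpha+\lambda)$. We put $g(t)=y_0(t)=t^{\alpha-1}/\Gamma(\alpha)$. Taking Laplace transforms,
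\begin{equation}\label{eq:y}
g*k=1,\qquad (y_\lambda*k)(t)=E_\alpha(-\lambda t^\alpha),\qquad\lambda\int_0^ty_\lambda=1-E_\alpha(-\lambda t^\alpha)\le1.
\end{equation}

We will use the positive kernels
\begin{gather*}
Z_\lambda(t)=\int_0^\infty e^{-\lambda\theta t^\alpha}P_{\theta t^\alpha}\Phi(\theta)\d\theta,\qquad
Y_\lambda(t)=\alpha t^{\alpha-1}\int_0^\infty\theta e^{-\lambda\theta t^\alpha}P_{\theta t^\alpha}\Phi(\theta)\d\theta,\\
G_\lambda=\int_0^\infty e^{-\lambda r}P_r\d r\quad(\lambda>0).
\end{gather*}
The kernels in~\eqref{eq:duhamel} are $Z=Z_0$ and $Y=Y_0$~\cite{KSZ}, and $G_\lambda$ is the kernel of $(\lambda+L)^{-1}$. The Fourier transform of $Y_\lambda(t)$ is $y_{\lambda+|\xi|^{2\beta}}(t)$. Therefore,
\begin{equation}\label{eq:Y}
\|Y_\lambda(t)\|_1=y_\lambda(t),\qquad Z_\lambda=k*Y_\lambda,\qquad\int_0^\infty e^{-t}Y(t)\d t=G_1.
\end{equation}
Since $\Phi$ is bounded,
\begin{equation}\label{eq:ZG}
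Z_\lambda(t)\le Ct^{-\alpha}G_\lambda,\qquad\|G_\lambda\|_1=1/\lambda,
\end{equation}
with $C=C(\alpha)$. If $q\in[1,p_c)$, then $\frac N{2\beta}(1-\frac1q)<1$. Hence $G_\lambda\in L^q(\R^N)$ and
\begin{equation}\label{eq:Zq}
\|Z(t)\|_q=Ct^{-\gamma_q},\qquad\gamma_q:=\frac{N\alpha}{2\beta}\Big(1-\frac1q\Big).
\end{equation}
We also have $\|Z(t)\|_1=1$ and $Z(x,t)=t^{-\frac{N\alpha}{2\beta}}Z(xt^{-\frac\alpha{2\beta}},1)$.

We shall use repeatedly that, for $u_0\in L^1(\R^N)$ and $F\in L^q(\R^N)$, $q<\infty$,
\begin{equation}\label{eq:identity}
F*\big(r^Nu_0(r\,\cdot)\big)\to\Big(\int u_0\Big)F\quad\text{in }L^q(\R^N)\text{ as }r\to\infty.
\end{equation}
The choice $F=Z(1)$ gives the known linear asymptotics~\cite{KSZ,CQW1,CQW2},
\begin{equation}\label{eq:linear}
t^{\gamma_q}\|Z(t)*u_0-MZ(t)\|_q\to0\quad\text{as }t\to\infty,\qquad q\in[1,p_c).
\end{equation}

\subsection{Kato's inequality}

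The parameter $\lambda$ in the next lemma is free. Choosing it suitably allows us to localize in time, and this makes up for the lack of a semigroup property.

\begin{lema}\label{lem:kato}
Let $h\in X$, $\nu\in\M$, $w=Y\star(h+\nu)$ and $\lambda\ge0$. Then, almost everywhere,
\begin{equation}\label{eq:kato1}
w^+\le Y_\lambda\star\big(h\mathbf 1_{\{w>0\}}+\nu^++\lambda w^+\big).
\end{equation}
Moreover, if $\psi\ge0$ is a $C^2$ function, bounded together with its derivatives up to second order, then for almost every time
\begin{equation}\label{eq:kato2}
\int w^+\psi\le y_\lambda*\Big(\int h\mathbf 1_{\{w>0\}}\psi+\int\psi\d\nu_t^++\int w^+(\lambda\psi-L\psi)\Big).
\end{equation}
Both inequalities remain true with $|w|$, $\sgn w$ and $|\nu|$ instead of $w^+$, $\mathbf 1_{\{w>0\}}$ and $\nu^+$.
\end{lema}

\begin{proof}
Let $\A=D^\alpha+L$. Let $X_\infty$ be the class of smooth functions on $\R^{N+1}$ that vanish for $t\le0$ and whose derivatives of all orders are bounded and integrable on every strip. By Fourier transform in $x$, the operator $\A+\lambda$ is a bijection of $X_\infty$, with inverse $Y_\lambda\star{}$. On this class,
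\[
D^\alpha z(t)=\frac\alpha{\Gamma(1-\alpha)}\int_0^\infty\frac{z(t)-z(t-s)}{s^{1+\alpha}}\d s .
\]
Let $j$ be smooth and convex, with $j=0$ on $(-\infty,0]$ and $0\le j'\le1$. If $z\in X_\infty$, then $j(z)\in X_\infty$. The formula above and the analogous one for $L$ (the chain rule, if $\beta=1$) show that $\A j(z)\le j'(z)\A z$.

Take nonnegative mollifiers $\zeta_n$ supported in $\{t>0\}$, and put $w_n=\zeta_n\star w$ and $h_n=\zeta_n\star h$. Then $w_n\in X_\infty$ and $\A w_n=h_n+\zeta_n\star\nu$, so that
\[
(\A+\lambda)j(w_n)\le j'(w_n)h_n+\zeta_n\star\nu^++\lambda j(w_n).
\]
To obtain~\eqref{eq:kato1} we convolve this inequality with $Y_\lambda$. To obtain~\eqref{eq:kato2} we multiply it by $\psi$, integrate in $x$, and convolve with $y_\lambda$. In both cases we then let $n\to\infty$, using that $j(w_n)\to j(w)$ and $j'(w_n)h_n\to j'(w)h$ in $X$, and finally we let $j'\nearrow\mathbf 1_{(0,\infty)}$. The last assertion follows by adding the inequalities for $w$ and $-w$.
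\end{proof}

\section{Basic theory}\label{sect:basic}

It is convenient to allow general sources. We call $\nu\in\M$ \emph{good} if there is a function $u$ such that $u,f(u)\in X$ and
\begin{equation}\label{eq:general}
u=Y\star(\nu-f(u)).
\end{equation}
By~\eqref{eq:Y}, problem~\eqref{eq:problem} corresponds to $\nu_t=k(t)u_0$.

\subsection{Uniqueness}

\begin{prop}\label{prop:contraction}
Let $u$ and $\tilde u$ solve~\eqref{eq:general} with sources $\nu$ and $\tilde\nu$. Then $|u|\le Y\star|\nu|$ and, for almost every time,
\begin{equation}\label{eq:contraction}
\|(u-\tilde u)^+\|_1+g*\|(f(u)-f(\tilde u))^+\|_1\le g*\|(\nu-\tilde\nu)_t^+\|.
\end{equation}
In particular, solutions are unique, they are ordered as their sources are, and the set of good measures is closed in $\M$.
\end{prop}

\begin{proof}
The first bound is~\eqref{eq:kato1} for $|u|$, with $\lambda=0$ and $h=-f(u)$. The second is~\eqref{eq:kato2} for $u-\tilde u$, with $\lambda=0$, $\psi=1$ and $h=f(\tilde u)-f(u)$.

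If $\varphi\ge0$, then $\int_0^{2T}g*\varphi\ge\big(\int_0^Tg\big)\big(\int_0^T\varphi\big)$. Hence, if good measures $\nu_n$ converge in $\M$, \eqref{eq:contraction} shows that $u_n$ and $f(u_n)$ are Cauchy sequences in $X$. We may then pass to the limit in~\eqref{eq:general}.
\end{proof}

Since $g*k=1$, solutions to~\eqref{eq:problem} satisfy
\begin{equation}\label{eq:basic.bounds}
|u(t)|\le Z(t)*|u_0|,\qquad\|u(t)-\tilde u(t)\|_1\le\|u_0-\tilde u_0\|.
\end{equation}
Integrating~\eqref{eq:duhamel} in $x$ gives the mass balance
\begin{equation}\label{eq:mass}
\int u(t)=\int u_0-\Big(g*\int f(u)\Big)(t).
\end{equation}
Finally, the equation is invariant under the scaling
\begin{equation}\label{eq:scaling}
u(x,t)\mapsto r^au(rx,r^{2\beta/\alpha}t),\qquad r>0.
\end{equation}

\subsection{Existence}

\begin{lema}\label{lem:existence}
If $\bar u:=Y\star|\nu|$ satisfies $\bar u^p\in X$, then $\nu$ is good.
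\end{lema}

\begin{proof}
The truncation $f_n=\max\{-n,\min\{f,n\}\}$ is Lipschitz, and $\int_0^\infty e^{-\gamma t}g\d t=\gamma^{-\alpha}$. Thus, for $\gamma$ large, $u\mapsto Y\star(\nu-f_n(u))$ is a contraction in $L^1(\R^N\times(0,T);e^{-\gamma t}\d x\d t)$ for every $T$. Its fixed point $u_n\in X$ satisfies $|u_n|\le\bar u$, by Lemma~\ref{lem:kato}.

For $m\ge n$ we apply the same lemma to $u_n-u_m$, with $h=f_m(u_m)-f_m(u_n)$ and with $f_m(u_n)-f_n(u_n)$ in the role of $\nu$. We get
\[
\|u_n-u_m\|_1\le g*\|\bar u^p\mathbf 1_{\{\bar u^p>n\}}\|_1 .
\]
Hence $u_n$ converges in $X$ to some $u$. By dominated convergence, $f_n(u_n)\to f(u)$ in $X$.
\end{proof}

\begin{teo}\label{teo:existence}
For every $u_0\in L^1(\R^N)$, problem~\eqref{eq:problem} has a unique solution. It belongs to $C([0,\infty);L^1(\R^N))$.
\end{teo}

\begin{proof}
If $u_0$ is also bounded, then $\|Z(t)*|u_0|\|_p\le\|u_0\|_p$ and Lemma~\ref{lem:existence} applies. In this case $\|f(u(t))\|_1$ is bounded, so both terms on the right-hand side of~\eqref{eq:duhamel} are continuous in $L^1(\R^N)$. General data are handled by density, using Proposition~\ref{prop:contraction} and~\eqref{eq:basic.bounds}.
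\end{proof}

\subsection{Admissible measures}

Let $H^{s,q}$ be the Bessel potential spaces on $\R^N$, and $C_{2\beta,p'}$ the capacity associated with $H^{2\beta,p'}$. A measure $\mu$ is \emph{diffuse} if $|\mu|$ vanishes on all Borel sets of zero capacity. By Mikhlin's theorem, $1+L$ is an isomorphism from $L^p$ onto $H^{-2\beta,p}$. We need two classical facts; see~\cite[Section~3.3]{AH} and~\cite{FP,BP1}.
\begin{itemize}
\item[(C1)] If $K$ is compact and has zero capacity, there are $\varphi_n\in C_c^\infty(\R^N)$, $0\le\varphi_n\le1$, that tend pointwise to $\mathbf 1_K$ and tend to $0$ in $H^{2\beta,p'}$.
\item[(C2)] Every finite nonnegative diffuse measure is the limit, in total variation, of an increasing sequence of nonnegative measures in $H^{-2\beta,p}$.
\end{itemize}

\begin{teo}\label{teo:measures}
Let $\mu$ be a finite signed measure. Problem~\eqref{eq:problem} has a solution with datum $\mu$ if and only if $\mu$ is diffuse. In particular, for $M\ne0$, the datum $M\delta$ is admissible if and only if $p<p_c$.
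\end{teo}

\begin{proof}
Let $u$ be a solution. By~\eqref{eq:contraction}, $\|u\|_1+g*\|f(u)\|_1\le\|\mu\|$. Since $\int_0^\infty e^{-t}g\d t=1$, it follows that $\int_0^\infty e^{-t}\|u(t)\|_p^p\d t\le\|\mu\|$. Put
\[
\hat u=\int_0^\infty e^{-t}u(t)\d t,\qquad\hat f=\int_0^\infty e^{-t}f(u(t))\d t .
\]
Then $\hat f\in L^1$ and, by Jensen's inequality, $\hat u\in L^p$. From~\eqref{eq:general} and~\eqref{eq:Y} we get $\hat u=G_1*(\mu-\hat f)$, that is, $\mu=\hat f+(1+L)\hat u$.

Let $K$ be a compact set of zero capacity, hence of zero Lebesgue measure. Testing the last identity with the functions in (C1) gives $\mu(K)=0$. By the Hahn decomposition and inner regularity, $\mu$ is diffuse.

Conversely, let $\mu$ be diffuse, and let $\mu_n^\pm$ approximate $\mu^\pm$ as in (C2). The measures $\nu_n=\min\{k(t),n\}(\mu_n^+-\mu_n^-)$ converge in $\M$ to $k(t)\mu$. By~\eqref{eq:Y},
\[
(Y\star|\nu_n|)(t)\le ne^t\,G_1*(\mu_n^++\mu_n^-)\in L^p(\R^N).
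\]
Thus each $\nu_n$ is good, by Lemma~\ref{lem:existence}, and so is their limit.

The last assertion holds because points have positive capacity exactly when $2\beta p'>N$.
\end{proof}

\section{Large-time behavior at and above the critical exponent}\label{sect:above}
\setcounter{equation}{0}

From now on $u$ is the solution with datum $u_0\in L^1(\R^N)$, and $M=\int u_0$.

\subsection{Above the critical exponent}

\begin{teo}\label{teo:above}
Let $p>p_f$. For every $q\in[1,p_c)$,
\[
t^{\gamma_q}\|u(t)-MZ(t)\|_q\to0\quad\text{as }t\to\infty.
\]
In particular, $\int u(t)\to M$.
\end{teo}

\begin{proof}
Assume first that $u_0$ is bounded, and fix $r\in(p_f,p_c)$ with $r\le p$. By~\eqref{eq:basic.bounds} and~\eqref{eq:Zq},
\[
\|f(u(t))\|_1\le\|u_0\|_\infty^{p-r}\|Z(t)*|u_0|\|_r^r\le C\min\{1,t^{-r\gamma_r}\}.
\]
As $r\gamma_r=\frac{N\alpha}{2\beta}(r-1)>\alpha$, the right-hand side is at most $Ct^{-\gamma}$ for some $\gamma\in(\alpha,1)$. Therefore,
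\[
\|u(t)-Z(t)*u_0\|_1\le C\int_0^tg(t-s)s^{-\gamma}\d s=Ct^{\alpha-\gamma}\to0.
\]
Together with~\eqref{eq:linear}, this proves the case $q=1$ for bounded data. It extends to all integrable data by density and~\eqref{eq:basic.bounds}.

For $q>1$ we choose $\tilde q\in(q,p_c)$ and interpolate between the case $q=1$ and the bound $\|u(t)-MZ(t)\|_{\tilde q}\le Ct^{-\gamma_{\tilde q}}$.
\end{proof}

\begin{rem}
If $u_0\ge0$ is nontrivial, \eqref{eq:mass} shows that $\int u(t)<M$ for all $t>0$. Hence the mass is not monotone: what is absorbed is later given back by the memory term.
\end{rem}

\subsection{The critical exponent}

\begin{teo}\label{teo:critical}
Let $p=p_f$, and let $U_M$ be the solution with datum $M\delta$. Then
\[
U_M(x,t)=t^{-\frac{N\alpha}{2\beta}}F_M\big(xt^{-\frac\alpha{2\beta}}\big),
\]
with $0<\int F_M<M$ if $M>0$. Moreover, for every $q\in[1,p_c)$,
\[
t^{\gamma_q}\|u(t)-U_M(t)\|_q\to0\quad\text{as }t\to\infty.
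\]
\end{teo}

\begin{proof}
The solution $U=U_M$ exists by Theorem~\ref{teo:measures}. Since $|U|\le|M|Z$ and $p\gamma_p=\alpha$, we have $\|f(U(t))\|_1\le Ct^{-\alpha}$. Hence, by~\eqref{eq:duhamel}, $U\in C((0,\infty);L^1(\R^N))$. As $a=N$, the scaling~\eqref{eq:scaling} leaves $M\delta$ unchanged, and uniqueness gives the self-similar form.

If $M>0$, then $F_M\ge0$, and~\eqref{eq:mass} becomes
\[
\int F_M+\Gamma(1-\alpha)\int F_M^p=M .
\]
This forces $0<\int F_M<M$.

Let $\rho=Z*u_0-MZ$ and $w=u-U-\rho$. Then $w=Y\star(h+\nu)$, with
\[
h=f(U+\rho)-f(u),\qquad\nu=f(U)-f(U+\rho).
\]
By H\"older's inequality, \eqref{eq:Zq} and~\eqref{eq:linear},
\[
\|\nu_t\|\le C\big(\|U(t)\|_p+\|\rho(t)\|_p\big)^{p-1}\|\rho(t)\|_p\le t^{-\alpha}\varepsilon(t),
\]
for some continuous and bounded function $\varepsilon$ that tends to $0$ at infinity. Since $h\sgn w\le0$, Lemma~\ref{lem:kato} yields
\[
\|w(t)\|_1\le\int_0^1g(1-s)s^{-\alpha}\varepsilon(ts)\d s\to0 .
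\]
As $\|\rho(t)\|_1\to0$, the case $q=1$ follows. The remaining values of $q$ are obtained by interpolation, as in Theorem~\ref{teo:above}.
\end{proof}

\begin{rem}
The mass of $U_M$ is constant and smaller than $M$ when $M>0$. Thus, a measure may be admissible in the sense of~\eqref{eq:duhamel} without being the weak limit of $u(t)$ as $t\to0^+$.
\end{rem}

\section{Large-time behavior below the critical exponent}\label{sect:below}

Throughout this section $1<p<p_f$. We put $\kappa=N(p-1)$ and fix a number $\sigma$ such that
\[
\sigma_*<\kappa<\sigma<2\beta .
\]
As we check in Proposition~\ref{prop:W}, equation~\eqref{eq:stationary} has a unique solution $W_c\in L^1(\R^N)\cap L^p(\R^N)$. Recall that $\ell(t)$ is defined in~\eqref{eq:ell}.

\begin{teo}\label{teo:below}
Let $1<p<p_f$, $u_0\in L^1(\R^N)$ and $M=\int u_0$. Consider the property
\begin{equation}\label{eq:main}
\ell(t)^{a-\frac Nq}\|u(t)-W_{Mk(t)}\|_q\to0\quad\text{as }t\to\infty .
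\end{equation}
\begin{itemize}
\item[(i)] Property~\eqref{eq:main} holds for every $q\in(p,p_c)$.
\item[(ii)] If $u_0$ satisfies~\eqref{eq:tail}, it holds for every $q\in[1,p_c)$.
\item[(iii)] If $u_0(x)=\langle x\rangle^{-N-\sigma_*}$, it fails for $q=1$.
\end{itemize}
\end{teo}

By scaling and uniqueness,
\begin{equation}\label{eq:W.scaled}
W_{Mk(t)}(x)=\ell(t)^{-a}W\big(x/\ell(t)\big),\qquad W:=W_{Mk(1)}.
\end{equation}
Hence, if $M\ne0$, the factor in~\eqref{eq:main} is exactly the one that normalizes the profile. We record a consequence for the mass before giving the proof.

\begin{coro}
Let $1<p<p_f$. Then $\|u(t)\|_1\to0$ for every $u_0\in L^1(\R^N)$. If~\eqref{eq:tail} holds and $M>0$, then
\[
\int u(x,t)\d x\sim\Big(\int W_1\Big)\Big(\frac{Mt^{-\alpha}}{\Gamma(1-\alpha)}\Big)^{\frac{2\beta-N(p-1)}{2\beta p-N(p-1)}}\quad\text{as }t\to\infty.
\]
\end{coro}

\begin{proof}
For $c>0$ we have $W_c=r^{-a}W_1(\cdot/r)$ with $r^{N-ap}=c$. Thus $\int W_c=c^{(a-N)/(ap-N)}\int W_1$, and the second assertion follows from (ii). Part (ii) also gives the first assertion for compactly supported data, and~\eqref{eq:basic.bounds} extends it to all data.
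\end{proof}

\subsection{The strategy}

For each $t>1$ we let $\ell=\ell(t)$ and define
\[
v(x,s)=\ell^au(\ell x,\ell^{2\beta/\alpha}s),\qquad\phi(x)=\ell^Nu_0(\ell x),\qquad\tau=t\ell^{-2\beta/\alpha}.
\]
Then $\tau^\alpha=\ell^{a-N}$, which tends to infinity with $t$ because $a>N$. The function $v$ solves~\eqref{eq:problem} with datum $\tau^\alpha\phi$, that is,
\begin{equation}\label{eq:v}
v=Y\star\big(k(s/\tau)\phi-f(v)\big).
\end{equation}
Since $v(x,\tau)=\ell^au(\ell x,t)$, by~\eqref{eq:W.scaled} property~\eqref{eq:main} means that $v(\tau)\to W$ in $L^q(\R^N)$ as $t\to\infty$.

For $s$ close to $\tau$ in relative terms, the source in~\eqref{eq:v} is close to $k(1)M\delta$. At earlier times it is much larger, and we must show that this history is forgotten. We do so by means of weighted averages, which give convergence in $L^1_{\rm loc}$. A pointwise bound then yields (i), and an estimate of the tails yields (ii).

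\subsection{The weights}

For $R\ge1$ we set
\[
\chi_R(x)=\langle x/R\rangle^{-N-2\beta},\qquad\psi_R(x)=\langle x\rangle^\sigma\langle x/R\rangle^{-N-2\beta-\sigma}.
\]
For a positive weight $\psi$, let $I(\psi)=\int|L\psi|^{p'}\psi^{1-p'}$. By Young's inequality, for every $\varepsilon>0$,
\begin{equation}\label{eq:young}
\int|w||L\psi|\le\varepsilon\int|w|^p\psi+C_\varepsilon I(\psi).
\end{equation}

\begin{lema}\label{lem:weights}
With constants independent of $R\ge1$,
\[
\|\chi_R\|_1=CR^N,\qquad I(\chi_R)\le CR^{N-ap},\qquad\|\psi_R\|_1\le CR^{N+\sigma},\qquad I(\psi_R)\le C .
\]
\end{lema}

\begin{proof}
Since $\langle x\rangle\le R\langle x/R\rangle$, we have $\psi_R\le R^\sigma\chi_R$, which gives the bound for $\|\psi_R\|_1$. We claim that
\begin{equation}\label{eq:Lpsi}
|L\psi_R(x)|\le C\min\{\langle x\rangle,R\}^{-2\beta}\psi_R(x).
\end{equation}
Direct differentiation shows that $|D^2\psi_R(x+y)|\le C\langle x\rangle^{-2}\psi_R(x)$ for $|y|\le\langle x\rangle/2$. This proves the claim if $\beta=1$. If $\beta<1$, splitting the singular integral at $|y|=\langle x\rangle/2$ we get
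\[
|L\psi_R(x)|\le C\langle x\rangle^{-2\beta}\psi_R(x)+CJ,\qquad J=\int_{|y|>\langle x\rangle/2}\frac{\psi_R(x+y)}{|y|^{N+2\beta}}\d y .
\]
If $|x|\le R$, we use that $\psi_R(x+y)\le(3|y|)^\sigma$ and $\sigma<2\beta$ to obtain
\[
J\le C\langle x\rangle^{\sigma-2\beta}\le C\langle x\rangle^{-2\beta}\psi_R(x).
\]
If $|x|>R$, then
\[
J\le C|x|^{-N-2\beta}\|\psi_R\|_1\le C|x|^{-N-2\beta}R^{N+\sigma}\le CR^{-2\beta}\psi_R(x).
\]
This proves~\eqref{eq:Lpsi}. Therefore,
\[
I(\psi_R)\le C\int\langle x\rangle^{\sigma-ap}\d x+CR^{-ap}\|\psi_R\|_1\le C,
\]
because $ap=a+2\beta>N+\sigma$. The statements about $\chi_R=\psi_1(\cdot/R)$ follow by scaling.
\end{proof}

\subsection{The stationary profile}

The following result is essentially known~\cite{BB,CY}. We include a proof that covers all $N$ and $\beta$ and gives the integrability we need.

\begin{prop}\label{prop:W}
For every $c\in\R$, equation~\eqref{eq:stationary} has a unique distributional solution $W_c\in L^1(\R^N)\cap L^p(\R^N)$. It belongs to $L^q(\R^N)$ for all $q\in[1,p_c)$, and it is nonnegative and nontrivial if $c>0$.
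\end{prop}

\begin{proof}
Since $f$ is odd, we may assume that $c\ge0$. Let $\varepsilon>0$, let $f_n$ be the truncation used in Lemma~\ref{lem:existence}, and let $\Lambda$ be a Lipschitz constant for $f_n$. The map
\[
V\mapsto G_{\varepsilon+\Lambda}*\big(c\delta+\Lambda V-f_n(V)\big)
\]
is an order-preserving contraction of $L^1(\R^N)$, and it leaves $\{0\le V\le cG_\varepsilon\}$ invariant. Its fixed point solves $\varepsilon V+LV+f_n(V)=c\delta$. By monotone iteration, the fixed point lies above every integrable subsolution of this equation. Hence it decreases with $n$, and increases as $\varepsilon$ decreases.

As $G_\varepsilon\in L^1\cap L^p$, letting $n\to\infty$ we get functions $V_\varepsilon\ge0$ in $L^1\cap L^p$, which increase as $\varepsilon\searrow0$ and solve $\varepsilon V_\varepsilon+LV_\varepsilon+V_\varepsilon^p=c\delta$. We test this equation with $\psi_R$ and use~\eqref{eq:young} and Lemma~\ref{lem:weights}, obtaining $\int V_\varepsilon^p\psi_R\le2c+C$. Letting $R\to\infty$,
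\[
\int V_\varepsilon^p\langle x\rangle^\sigma\le2c+C .
\]
Since $\sigma>N(p-1)$, H\"older's inequality shows that $V_\varepsilon$ is also bounded in $L^1$. Thus $V_\varepsilon$ converges in $L^1\cap L^p$ to a solution $W_c\ge0$, which is clearly nontrivial if $c>0$. The identity $W_c=G_1*(c\delta+W_c-f(W_c))$ gives $W_c\in L^q$ for $q<p_c$.

If $W_c$ and $\widetilde W_c$ are two solutions, their difference $w\in L^1$ satisfies $Lw=f(\widetilde W_c)-f(W_c)$. The mollification argument of Lemma~\ref{lem:kato}, with no time derivative and with $\psi=1$, gives $\int|f(W_c)-f(\widetilde W_c)|\le0$.
\end{proof}

\begin{rem}
If $N=1$, $\beta=1$ and $c>0$, then $W_c(x)=A(|x|+b)^{-a}$, where $A^{p-1}=a(a+1)$ and $2aAb^{-a-1}=c$.
\end{rem}

\subsection{The basic lemma}

\begin{lema}\label{lem:basic}
Let $h\in X$ and $\nu\in\M$ be such that $w=Y\star(h+\nu)$ belongs to $C((0,\infty);L^1(\R^N))$ and
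\[
h\sgn w\le-2^{1-p}|w|^p .
\]
Let $\psi$ be one of the weights $\chi_R$, $\psi_R$. Assume that $\int\psi\d|\nu_s|\le S(s)$, where $S$ is continuous on $(0,\infty)$ and integrable at $0$. Then, for all $\tau,\lambda>0$,
\begin{align}
\label{eq:basic1}\int|w(\tau)|\psi&\le C\lambda^{\frac1{p-1}}\|\psi\|_1+C\lambda^{-1}I(\psi)+(y_\lambda*S)(\tau),\\
\label{eq:basic2}\int|w(\tau)|\psi&\le C\tau^\alpha I(\psi)+(g*S)(\tau),
\end{align}
where $C$ depends only on $p$ and $\alpha$.
\end{lema}

\begin{proof}
Let $m(s)=\int|w(s)|\psi$. Jensen's inequality gives $\int|w|^p\psi\ge\|\psi\|_1^{1-p}m^p$. Hence, by~\eqref{eq:kato2} and~\eqref{eq:young} with $\varepsilon=2^{-p}$, for every $\lambda\ge0$,
\[
m\le y_\lambda*\big(\lambda m-2^{-p}\|\psi\|_1^{1-p}m^p+CI(\psi)+S\big).
\]
Taking $\lambda=0$ we get~\eqref{eq:basic2}. For $\lambda>0$ we use that
\[
\lambda m-2^{-p}\|\psi\|_1^{1-p}m^p\le C\lambda^{p'}\|\psi\|_1,\qquad\int_0^\infty y_\lambda\le1/\lambda,
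\]
to get~\eqref{eq:basic1}. Both sides of the two estimates are continuous in $\tau$, so they hold at every positive time.
\end{proof}

\subsection{Local convergence}

\begin{prop}\label{prop:local}
For every $u_0\in L^1(\R^N)$, $v(\tau)\to W$ in $L^1_{\rm loc}(\R^N)$ as $t\to\infty$.
\end{prop}

\begin{proof}
We first correct $W$ so that its source becomes $k(1)\phi$. Let
\[
\rho=k(1)\,G_1*(\phi-M\delta),\qquad V=W+\rho .
\]
Since $p<p_c$, \eqref{eq:identity} shows that $\rho\to0$ in $L^1\cap L^p$ as $t\to\infty$. Therefore,
\[
LV+f(V)=k(1)\phi+e,\qquad\text{where }e:=f(V)-f(W)-\rho\to0\text{ in }L^1(\R^N).
\]

We regard $V$ as a function of $(x,s)$, independent of $s>0$. By~\eqref{eq:y} and Fourier transform, $V=Y\star(k(s)V+LV)$. Subtracting this from~\eqref{eq:v}, we find that $w=v-V$ satisfies $w=Y\star(h+\nu)$, with
\[
h=f(V)-f(v),\qquad\nu_s=\big(k(s/\tau)-k(1)\big)\phi-k(s)V-e .
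\]
The elementary inequality $|f(v)-f(V)|\ge2^{1-p}|v-V|^p$ allows us to apply Lemma~\ref{lem:basic}. We take $\psi=\chi_R\le1$, $\lambda=R^{-2\beta}$, and
\[
S(s)=|k(s/\tau)-k(1)|\,\|u_0\|_1+k(s)\|V\|_1+\|e\|_1 .
\]
By Lemma~\ref{lem:weights}, each of the first two terms on the right-hand side of~\eqref{eq:basic1} is at most $CR^{N-a}$.

To deal with the third one, note that $k(s/\tau)=\tau^\alpha k(s)\ge k(1)$ for $s\le\tau$. Writing $E=E_\alpha(-\lambda\tau^\alpha)$, we get from~\eqref{eq:y} that
\[
(y_\lambda*S)(\tau)\le\Big(\tau^\alpha E-\frac{k(1)}\lambda(1-E)\Big)\|u_0\|_1+E\|V\|_1+\frac{\|e\|_1}\lambda .
\]
Keep $R$ fixed and let $t\to\infty$. By~\eqref{eq:ML}, $E\to0$ and $\tau^\alpha E\to k(1)/\lambda$, so the right-hand side tends to $0$. We conclude that
\[
\limsup_{t\to\infty}\int|v(\tau)-W|\chi_R\le CR^{N-a}.
\]
Since $\chi_R\ge\chi_1$, the same bound holds with $\chi_1$ in place of $\chi_R$ on the left-hand side. As $a>N$, the result follows by letting $R\to\infty$.
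\end{proof}

\subsection{Convergence for all integrable data}

\begin{proof}[Proof of Theorem~\ref{teo:below}\,{\rm(i)}]
We apply~\eqref{eq:kato1} to $|v|$. Using~\eqref{eq:Y}, \eqref{eq:y} and the inequality $\lambda r-r^p\le\lambda^{p'}$ for $r\ge0$, we get
\[
|v(s)|\le\tau^\alpha Z_\lambda(s)*|\phi|+\lambda^{\frac1{p-1}}\qquad\text{for all }\lambda>0 .
\]
By continuity in $L^1$, this holds for every $s>0$, almost everywhere in $x$. We take $s=\tau$ and $\lambda=\theta^{p-1}$, where $\theta>0$ is arbitrary. Then~\eqref{eq:ZG} gives
\begin{equation}\label{eq:pointwise}
|v(\tau)|\le CG_\lambda*|\phi|+\theta .
\end{equation}
In particular, by Chebyshev's inequality,
\[
\big|\{|v(\tau)|>2\theta\}\big|\le\frac{C\|u_0\|_1}{\theta\lambda}=C\|u_0\|_1\theta^{-p}\qquad\text{for all }\theta>0 .
\]

Let $q\in(p,p_c)$. Integrating this bound for the distribution function, we see that $H_\theta:=|v(\tau)|\mathbf 1_{\{|v(\tau)|\le2\theta\}}$ satisfies $\|H_\theta\|_q^q\le C\theta^{q-p}$, uniformly in $t$. Moreover, by~\eqref{eq:pointwise},
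\[
|v(\tau)|\le2CG_\lambda*|\phi|+H_\theta .
\]
For fixed $\theta$, the first term on the right converges in $L^q$ as $t\to\infty$, by~\eqref{eq:identity}. The second one is as small in $L^q$ as we wish if $\theta$ is small. Hence, along any sequence $t\to\infty$, the functions $|v(\tau)|^q$ are uniformly integrable and tight. Proposition~\ref{prop:local} and Vitali's theorem now give $v(\tau)\to W$ in $L^q(\R^N)$.
\end{proof}

\subsection{The tails}

Let $R_*=\tau^{\alpha/\kappa}$. Since $R_*^\kappa=\tau^\alpha=\ell^{a-N}$, the definition of $\sigma_*$ in~\eqref{eq:tail} amounts to
\begin{equation}\label{eq:Rstar}
(\ell R_*)^{\sigma_*}=R_*^\kappa .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{teo:below}\,{\rm(ii)}]
By~\eqref{eq:tail}, there is $\eta=\eta(t)\to0$ such that $\int_{|x|>r}|\phi|\le\eta(\ell r)^{-\sigma_*}$ for all $r\ge1$. We take $t$ so large that $\eta\le1$. As $\psi_R\le\min\{\langle x\rangle,R\}^\sigma$ and $\sigma>\sigma_*$,
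\[
\int|\phi|\psi_R\le C\|u_0\|_1+C\int_1^Rr^{\sigma-1}\eta(\ell r)^{-\sigma_*}\d r\le CR^\sigma b_R,
\]
where
\[
b_R:=R^{-\sigma}+\eta(\ell R)^{-\sigma_*}.
\]

We apply Lemma~\ref{lem:basic} to $w=v$, with $h=-f(v)$, $\psi=\psi_R$ and $S(s)=CR^\sigma b_R\,k(s/\tau)$. By Lemma~\ref{lem:weights}, $I(\psi_R)\le C\le CR^\sigma b_R$. By~\eqref{eq:y} and~\eqref{eq:ML},
\[
(y_\lambda*S)(\tau)\le CR^\sigma b_R/\lambda,\qquad(g*S)(\tau)=CR^\sigma b_R\tau^\alpha .
\]
On the annulus $A_R=\{R\le|x|<2R\}$ we have $\psi_R\ge cR^\sigma$. Thus, \eqref{eq:basic1} and~\eqref{eq:basic2} give, respectively,
\[
\int_{A_R}|v(\tau)|\le C\Big(\lambda^{\frac1{p-1}}R^N+\frac{b_R}\lambda\Big),\qquad\int_{A_R}|v(\tau)|\le C\tau^\alpha b_R .
\]
Choosing $\lambda^{p'}=b_RR^{-N}$ in the first estimate, we arrive at
\[
\int_{A_R}|v(\tau)|\le C\min\big\{(R^\kappa b_R)^{1/p},\,R_*^\kappa b_R\big\}.
\]

We use the first of these bounds for $R\le R_*$ and the second for $R>R_*$. In view of~\eqref{eq:Rstar},
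\begin{align*}
R^\kappa b_R&=R^{\kappa-\sigma}+\eta(R/R_*)^{\kappa-\sigma_*},\\
R_*^\kappa b_R&\le R^{\kappa-\sigma}+\eta(R/R_*)^{-\sigma_*}\qquad\text{if }R>R_* .
\end{align*}
Since $0<\sigma_*<\kappa<\sigma$, all the series obtained by summing over $R=2^jK$, $j\ge0$, are geometric. Hence, for every $K\ge1$,
\[
\int_{|x|\ge K}|v(\tau)|\le CK^{-\frac{\sigma-\kappa}p}+C\eta^{1/p}.
\]
Combining this with Proposition~\ref{prop:local} and the integrability of $W$, we get $v(\tau)\to W$ in $L^1(\R^N)$. Interpolation with (i) covers all $q\in[1,p_c)$.
\end{proof}

\subsection{Sharpness of the condition on the tails}

\begin{proof}[Proof of Theorem~\ref{teo:below}\,{\rm(iii)}]
The initial datum of $v$ is $\ell^a\langle\ell x\rangle^{-N-\sigma_*}$. By~\eqref{eq:Rstar}, on the ball $B_{R_*}=\{|x|<R_*\}$ it is bounded below by
\[
c\,\ell^a(\ell R_*)^{-N-\sigma_*}=cR_*^{-N},
\]
with $c>0$ independent of $t$. Fix $\varepsilon\in(0,c]$ such that $\varepsilon^{p-1}\le\Gamma(1+\alpha)/2$, and let $z$ be the solution with datum $z_0=\varepsilon R_*^{-N}\mathbf 1_{B_{R_*}}$. By Proposition~\ref{prop:contraction} and~\eqref{eq:basic.bounds},
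\[
0\le z\le v,\qquad z\le\varepsilon R_*^{-N},\qquad\|z(s)\|_1\le\|z_0\|_1=\varepsilon|B_1| .
\]
Since $R_*^{-N(p-1)}\tau^\alpha=1$, the mass balance~\eqref{eq:mass} gives
\[
\int z(\tau)\ge\varepsilon|B_1|\Big(1-\frac{(\varepsilon R_*^{-N})^{p-1}\tau^\alpha}{\Gamma(1+\alpha)}\Big)\ge\frac{\varepsilon|B_1|}2 .
\]
On the other hand, $z(\tau)\to0$ uniformly as $t\to\infty$. Therefore, for every $K>0$,
\[
\liminf_{t\to\infty}\int_{|x|>K}v(\tau)\ge\frac{\varepsilon|B_1|}2,
\]
and $v(\tau)$ cannot converge in $L^1(\R^N)$.
\end{proof}

\end{document}
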